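\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cof}[1]{{\rm{cof}}(#1)}
\newcommand{\POT}[1]{{\mathcal{P}}({#1})}
\newcommand{\Poti}[2]{{\mathcal{P}}_{#2}(#1)}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\HH}[1]{{\rm{H}}(#1)}
\newcommand{\ZFC}{{\rm{ZFC}}}
\newcommand{\GCH}{{\rm{GCH}}}
\newcommand{\PPP}{{\mathbb{P}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}

\title{Diamond on large cofinalities and the strength of filter layeredness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

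\begin{abstract}
We prove in $\ZFC$ that if Jensen's diamond principle holds at an inaccessible cardinal $\kappa$ that is not Mahlo, then, for unboundedly many regular $\mu<\kappa$, it holds on the ordinals of cofinality $\mu$.
In contrast, at successors of regular cardinals and at strongly unfoldable cardinals, diamond can hold and yet fail on the ordinals of largest cofinality.
Our proof uses no stationary reflection. It turns a diamond sequence into a system of predictors for infinite sequences of counterexamples.
We also show that, for every cardinal $\lambda\geq\kappa$, a normal filter on $\Poti{\lambda}{\kappa}$ that layers all $\kappa$-c.c.\ partial orders of size at most $\lambda$ exists if and only if $\kappa$ is weakly compact. This gives the optimal form of results of Cody and L\"ucke.
\end{abstract}

\maketitle


\section{Introduction}

This note deals with two questions that underlie L\"ucke's work on strongly unfoldable cardinals in \cite{Luecke}.
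The first asks on which parts of a regular cardinal the diamond principle has to hold.
The second asks how much large cardinal strength can be expressed through strengthenings of the $\kappa$-chain condition.

\begin{definition}[Jensen]
Given a stationary subset $S$ of an uncountable regular cardinal $\kappa$, the principle $\Diamond_\kappa(S)$ states that there is a sequence $\seq{A_\alpha}{\alpha\in S}$ such that the set $\Set{\alpha\in S}{X\cap\alpha=A_\alpha}$ is stationary for every $X\subseteq\kappa$. We write $\Diamond_\kappa$ for $\Diamond_\kappa(\kappa)$.
\end{definition}

Let $E^\kappa_\mu$ denote the set of ordinals of cofinality $\mu$ below $\kappa$.
At successor cardinals, diamond favors small cofinalities.
If $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then Shelah's theorem in \cite{ShDiamonds} yields $\Diamond_{\lambda^+}(E^{\lambda^+}_\mu)$ for all regular $\mu\leq\lambda$ different from $\cof{\lambda}$.
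On the other hand, he showed that $\GCH$ is consistent with the failure of $\Diamond_{\omega_2}(E^{\omega_2}_{\omega_1})$ (see \cite[Section 1]{Rinot}).

The same pattern can occur at Mahlo cardinals, where the set $\mathrm{Reg}$ of regular cardinals takes the role of the largest cofinality.
Extending work of Woodin and Hauser \cite{Hauser}, D\v{z}amonja and Hamkins \cite{DH} forced $\Diamond_\kappa(\mathrm{Reg})$ to fail at a strongly unfoldable cardinal $\kappa$, and L\"ucke \cite{Luecke} proved that, at such cardinals, this failure requires the absence of definable well-orderings of $\POT{\kappa}$.
If the construction of \cite{DH} is carried out over ${\rm{L}}$, then $\Diamond_\kappa$ continues to hold, because Jensen showed that its failure at a Mahlo cardinal implies the existence of $0^\#$ (see \cite{Zeman}).

An inaccessible cardinal that is not Mahlo has no largest cofinality class. The corresponding question therefore asks whether diamond can hold at such a cardinal and fail on a final segment of cofinalities.
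It is known that diamond can fail completely at inaccessible cardinals, by results of Woodin and of Ben-Neria and Zhang \cite{BNZ}, and Golshani \cite{Golshani} showed that this can happen at the least inaccessible cardinal.
Our main result states that, in the non-Mahlo case, every failure on a final segment of cofinalities is a complete failure.

\begin{theorem}\label{theorem:Main}
If $\kappa$ is an inaccessible cardinal that is not Mahlo and $\Diamond_\kappa$ holds, then $\Diamond_\kappa(E^\kappa_\mu)$ holds for unboundedly many regular cardinals $\mu<\kappa$.
\end{theorem}

A diamond sequence can easily be moved to cofinality $\mu$ if all of its guessing sets reflect stationarily often at that cofinality.
The difficulty is that the given sequence may be concentrated on a non-reflecting set.
We overcome it by considering an infinite sequence of counterexamples to diamond on large cofinalities, in which each counterexample defeats guesses computed from its predecessors.
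We show that these guesses can be chosen in such a way that the whole sequence is a counterexample to the original diamond sequence.

Iterating counterexamples is the method of Kunen's proof that $\Diamond^-$ implies $\Diamond$ and of \cite{ShDiamonds}. The notion of prediction used below is a variation of the one studied by Blass in \cite{Blass}, and our induction through singular cardinals is in the spirit of Shelah's singular compactness theorem \cite{ShCompact}.

The closest earlier results known to us are a theorem of Goldberg \cite{Goldberg}, which produces diamond sequences on small cofinalities above a strongly compact cardinal, and a theorem of Ben-Neria and Zhang \cite{BNZ}, which, under $\GCH$, reduces diamond on the singular ordinals of uncountable cofinality to a statement about bounding functions.
Theorem \ref{theorem:Main} strengthens both of them at non-Mahlo cardinals.

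\begin{corollary}\label{corollary:Main}
Let $\kappa$ be an inaccessible cardinal that is not Mahlo.
\begin{enumerate}
\item If there is a strongly compact cardinal below $\kappa$, then $\Diamond_\kappa(E^\kappa_\mu)$ holds for unboundedly many regular $\mu<\kappa$.

\item Assume $\GCH$ and let $S$ be the set of singular ordinals of uncountable cofinality below $\kappa$. Then $\Diamond_\kappa$ holds if and only if there are functions $g_\gamma\in\prod_{i<\gamma}2^{\vert i\vert}$ for $\gamma\in S$ with the property that, for every $f\in\prod_{i<\kappa}2^{\vert i\vert}$, there are stationarily many $\gamma\in S$ such that $\Set{i<\gamma}{f(i)\leq g_\gamma(i)}$ is stationary in $\gamma$.
\end{enumerate}
\end{corollary}

We should say plainly what is not achieved here.
The question behind \cite{DH} and \cite{Luecke}, whether $\Diamond_\kappa$ itself can fail at a strongly unfoldable cardinal, motivated this work and is not answered by it.
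Neither do we know whether Theorem \ref{theorem:Main} extends to Mahlo cardinals. The step at which our argument breaks down is identified at the end of Section \ref{section:Predictors}.

In Section \ref{section:Layered}, we turn to the second question.
Cox and L\"ucke \cite{CL} introduced the notion of a partial order that is \emph{layered} by a filter on $\Poti{\lambda}{\kappa}$. They asked in \cite[Question 7.4]{CL} whether $\kappa$ has to be measurable if a single normal filter on $\Poti{\kappa^+}{\kappa}$ layers all partial orders of size $\kappa^+$ that satisfy the $\kappa$-chain condition.
Cody \cite{Cody} obtained such a filter from near $\kappa^+$-supercompactness, and L\"ucke \cite{Luecke} obtained such filters for all $\lambda$ from strong unfoldability.
The following result determines the exact assumption that is needed. It shows that increasing $\lambda$ adds no strength at all.

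\begin{theorem}\label{theorem:Layered}
The following statements are equivalent for every uncountable regular cardinal $\kappa$ and every cardinal $\lambda\geq\kappa$:
\begin{enumerate}
\item $\kappa$ is weakly compact.

\item There is a normal filter $\calF$ on $\Poti{\lambda}{\kappa}$ such that all partial orders of size at most $\lambda$ with the $\kappa$-chain condition are $\calF$-layered.

\item There is a filter $\calF$ as in {\rm(2)} that contains $\Set{a\in\Poti{\lambda}{\kappa}}{f[{}^\nu a]\subseteq a}$ for every cardinal $\nu<\kappa$ and every function $\map{f}{{}^\nu\lambda}{\lambda}$.
\end{enumerate}
\end{theorem}


\section{Evading small families of guesses}\label{section:Evading}

We start by merging the failures of diamond on single cofinalities into one statement that also allows many guesses at each ordinal. This is a variation of Kunen's argument mentioned above.

\begin{lemma}\label{lemma:Evading}
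Let $\kappa$ be inaccessible and let $\theta<\kappa$ be an infinite cardinal such that $\Diamond_\kappa(E^\kappa_\mu)$ fails for all regular $\mu\in[\theta,\kappa)$.
Given sets $\mathcal{B}_\lambda\subseteq\POT{\lambda}$ with $\vert\mathcal{B}_\lambda\vert\leq\vert\lambda\vert$ for $\lambda<\kappa$, there are $X\subseteq\kappa$ and a closed unbounded subset $C$ of $\kappa$ such that $X\cap\lambda\notin\mathcal{B}_\lambda$ for all $\lambda\in C$ with $\theta\leq\cof{\lambda}<\lambda$.
\end{lemma}

\begin{proof}
Fix a bijection $\map{\pi}{\kappa^3}{\kappa}$ and let $C_*$ be the closed unbounded set of all limit ordinals $0<\lambda<\kappa$ with $\pi[\lambda^3]=\lambda$.
For $B\subseteq\kappa$ and $\mu,i<\kappa$, set
$$(B)_{\mu,i} ~ = ~ \Set{\xi<\kappa}{\pi(\mu,i,\xi)\in B}.$$
For $\lambda\in C_*$, let $\seq{B_{\lambda,i}}{i<\lambda}$ enumerate $\mathcal{B}_\lambda\cup\{\emptyset\}$.

Given a regular $\mu\in[\theta,\kappa)$ and $i<\kappa$, the failure of $\Diamond_\kappa(E^\kappa_\mu)$ yields a subset $X_{\mu,i}$ of $\kappa$ and a closed unbounded set $C_{\mu,i}\subseteq C_*\setminus(i+1)$ such that
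$$X_{\mu,i}\cap\lambda ~ \neq ~ (B_{\lambda,i})_{\mu,i}$$
holds for all $\lambda\in C_{\mu,i}\cap E^\kappa_\mu$.
Pick $X\subseteq\kappa$ with $(X)_{\mu,i}=X_{\mu,i}$ for all such $\mu$ and $i$. Let $C$ consist of all $\lambda\in C_*$ that belong to $C_{\mu,i}$ for all regular $\mu\in[\theta,\lambda)$ and all $i<\lambda$. Then $C$ is closed unbounded.

Now, assume that $\lambda\in C$ has cofinality $\mu\in[\theta,\lambda)$ and that $X\cap\lambda=B_{\lambda,i}$ for some $i<\lambda$.
Since $\pi[\lambda^3]=\lambda$, we have $(B_{\lambda,i})_{\mu,i}=X_{\mu,i}\cap\lambda$. This contradicts the fact that $\lambda$ is an element of $C_{\mu,i}\cap E^\kappa_\mu$.
\end{proof}


\section{Predicting sequences of counterexamples}\label{section:Predictors}

In this section, we prove Theorem \ref{theorem:Main}.
Throughout, $\kappa$ denotes an inaccessible cardinal that is not Mahlo, $\theta<\kappa$ denotes an uncountable regular cardinal, and $D$ denotes a closed unbounded subset of $\kappa$ that consists of singular strong limit cardinals greater than $\theta$.

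Given $\lambda\leq\kappa$, a \emph{$\lambda$-chain} is a sequence $p=\seq{\langle x_n,c_n\rangle}{n<\omega}$ of pairs of subsets of $\lambda$, and a \emph{$\lambda$-node} is a finite sequence of such pairs.
We write $p\restriction n$ for the node consisting of the first $n$ pairs of $p$.
If $s$ is a $\lambda$-node or a $\lambda$-chain and $\delta\leq\lambda$, then $s\vert\delta$ denotes the result of intersecting all sets appearing in $s$ with $\delta$.
Whenever a chain is called $p$, its entries are called $x_n$ and $c_n$. In our application, $x_n$ will be a set that escapes certain guesses on the closed unbounded set $c_n$.

We also fix a sequence $\seq{g_\tau}{\tau\in D}$ such that each $g_\tau$ is a $\tau$-chain. Later, this will be a diamond sequence.

\begin{definition}
Let $\lambda\leq\kappa$ and let $p$ be a $\lambda$-chain.
\begin{enumerate}
\item An ordinal $\tau\in D\cap\lambda$ is a \emph{hit} of $p$ if $p\vert\tau=g_\tau$ and $\tau\in c_n$ for all $n<\omega$.

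\item Given $\delta<\lambda$, a \emph{$(\delta,\lambda)$-predictor} is a function $\Pi$ that assigns a subset of $\POT{\delta}$ to every $\lambda$-node. It is \emph{narrow} if all of its values have cardinality less than $\theta$. It \emph{predicts} $p$ if $x_n\cap\delta\in\Pi(p\restriction n)$ holds for all but finitely many $n<\omega$.

\item Assume that, for every $\alpha\in D$ with $\alpha\leq\lambda$, we are given a function $\calA_\alpha$ that assigns a subset of $\POT{\alpha}$ to every $\alpha$-node.
Then $p$ \emph{evades at $\alpha$} if
$$x_n\cap\alpha ~ \notin ~ \calA_\alpha((p\vert\alpha)\restriction n)$$
holds for every $n<\omega$ such that $c_n\cap\alpha$ is unbounded in $\alpha$.
The chain $p$ is \emph{evasive} if it evades at every $\alpha\in D$ with $\alpha\leq\lambda$.
\end{enumerate}
\end{definition}

Note that, for $\bar{\lambda}\leq\lambda$, the hits of $p\vert\bar{\lambda}$ are exactly the hits of $p$ below $\bar{\lambda}$. Moreover, if $p$ is evasive, then so is $p\vert\bar{\lambda}$.

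\begin{lemma}\label{lemma:Predictors}
There is a sequence $\seq{\calA_\lambda}{\lambda\in D}$ of functions as above such that the following statements hold for all $\lambda\in D$:
\begin{enumerate}
\item All values of $\calA_\lambda$ have cardinality less than $\lambda$. If $\cof{\lambda}<\theta$, then they are all empty.

\item If $\cof{\lambda}\geq\theta$, then the hits of every evasive $\lambda$-chain are bounded in $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on $\lambda\in D$, we construct $\calA_\lambda$ together with narrow $(\delta,\lambda)$-predictors $\Pi^\lambda_\delta$ for all $\delta<\lambda$, such that (1), (2) and the following statement hold:
\begin{enumerate}
\item[$(*)_\lambda$] For every $\delta<\lambda$, the function $\Pi^\lambda_\delta$ predicts every evasive $\lambda$-chain that has a hit in the interval $[\delta,\lambda)$.
\end{enumerate}
To simplify notation, we set $\Pi^\lambda_\delta(s)=\emptyset$ whenever $\delta\geq\lambda$.

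If $\lambda=\min(D)$, then no $\lambda$-chain has a hit and we let all values of all functions be empty.

Next, assume that $\lambda$ has an immediate predecessor $\bar{\lambda}$ in $D$. We let all values of $\calA_\lambda$ be empty. Since all hits of $\lambda$-chains are at most $\bar{\lambda}$, statement (2) holds.
Write $g_{\bar{\lambda}}=\seq{\langle y_n,d_n\rangle}{n<\omega}$. Given $\delta<\lambda$ and a $\lambda$-node $s$ of length $n$, define
$$\Pi^\lambda_\delta(s) ~ = ~ \Pi^{\bar{\lambda}}_\delta(s\vert\bar{\lambda}) ~ \cup ~ \{y_n\cap\delta\}.$$
Let $p$ be an evasive $\lambda$-chain with a hit $\tau\geq\delta$.
If $\tau<\bar{\lambda}$, then $(*)_{\bar{\lambda}}$ implies that $\Pi^\lambda_\delta$ predicts $p$. If $\tau=\bar{\lambda}$, then $x_n\cap\delta=y_n\cap\delta$ holds for all $n<\omega$. This shows that $(*)_\lambda$ holds.

Finally, assume that $\lambda$ is a limit point of $D$. Set $\mu=\cof{\lambda}<\lambda$ and fix a strictly increasing continuous sequence $\seq{\lambda_i}{i<\mu}$ of elements of $D$ that is cofinal in $\lambda$.
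For $\delta<\lambda$ and a $\lambda$-node $s$, define
$$\Sigma_\delta(s) ~ = ~ \bigcup_{i<\mu}\Pi^{\lambda_i}_\delta(s\vert\lambda_i).$$

\begin{claim*}
If a $\lambda$-chain $p$ evades at every $\alpha\in D\cap\lambda$ and has a hit $\tau\geq\delta$, then $\Sigma_\delta$ predicts $p$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Pick $i<\mu$ with $\tau<\lambda_i$. Then $p\vert\lambda_i$ is evasive and has a hit in $[\delta,\lambda_i)$. By $(*)_{\lambda_i}$, it is predicted by $\Pi^{\lambda_i}_\delta$.
\end{proof}

If $\mu<\theta$, then the regularity of $\theta$ ensures that $\Sigma_\delta$ is narrow. In this case, we set $\Pi^\lambda_\delta=\Sigma_\delta$ and let all values of $\calA_\lambda$ be empty.

For the rest of the proof, assume that $\mu\geq\theta$.
Then the values of $\Sigma_\delta$ have cardinality at most $\mu$, but $\Sigma_\delta$ need not be narrow. We use the function $\calA_\lambda$ to repair this.
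Given a $\lambda$-node $s$, define
$$\calA_\lambda(s) ~ = ~ \Set{x\subseteq\lambda}{x\cap\lambda_j\in\Sigma_{\lambda_j}(s)\text{ for unboundedly many }j<\mu}.$$
Every element of $\calA_\lambda(s)$ is the union of a subset of $\bigcup_{j<\mu}\Sigma_{\lambda_j}(s)$, and the latter set has cardinality at most $\mu$. Since $\lambda$ is a singular strong limit cardinal, it follows that
\begin{equation}\label{equation:Count}
\vert\calA_\lambda(s)\vert ~ \leq ~ 2^\mu ~ < ~ \lambda.
\end{equation}
Hence (1) holds.

We now assign an ordinal $i(t)<\mu$ to every non-empty $\lambda$-node $t$. Let $\langle x,c\rangle$ be the last pair of $t$ and let $s$ be the node that precedes it.
\begin{itemize}
\item If $c$ is bounded in $\lambda$, then $i(t)$ is the least $i<\mu$ with $c\subseteq\lambda_i$.

\item If $c$ is unbounded in $\lambda$ and $x\notin\calA_\lambda(s)$, then $i(t)$ is the least $i<\mu$ such that $x\cap\lambda_j\notin\Sigma_{\lambda_j}(s)$ holds for all $j\in[i,\mu)$.

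\item Otherwise, $i(t)=0$.
\end{itemize}
Set $\beta(t)=\lambda_{i(t)}\in D\cap\lambda$.
The next claim shows that every hit of an evasive chain is bounded by an ordinal that can be computed from a finite part of the chain.

\begin{claim*}
If $\tau$ is a hit of an evasive $\lambda$-chain $p$, then $\tau<\beta(p\restriction k)$ holds for some $0<k<\omega$.
\end{claim*}

\begin{proof}[Proof of the Claim]
If some $c_n$ is bounded in $\lambda$, then $\tau\in c_n\subseteq\beta(p\restriction(n+1))$.
We may therefore assume that every $c_n$ is unbounded in $\lambda$.
Since $p$ evades at $\lambda$, each of the ordinals $i_n=i(p\restriction(n+1))$ is then defined by the second clause above.

Suppose that $\lambda_{i_n}\leq\tau$ holds for all $n<\omega$, and set $j=\sup_{n<\omega}i_n$.
As $\mu$ is uncountable and regular, we have $j<\mu$, and the continuity of our sequence yields $\lambda_j\leq\tau$.
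By the previous claim, $\Sigma_{\lambda_j}$ predicts $p$.
But $j\geq i_n$ implies that $x_n\cap\lambda_j\notin\Sigma_{\lambda_j}(p\restriction n)$ holds for every $n<\omega$, a contradiction.
\end{proof}

In particular, all hits of an evasive $\lambda$-chain $p$ lie below $\sup_{0<k<\omega}\beta(p\restriction k)$. This ordinal is less than $\lambda$, and hence (2) holds.

Given $\delta<\lambda$ and a $\lambda$-node $s$ of length $n$, we now define
$$\Pi^\lambda_\delta(s) ~ = ~ \bigcup_{0<k\leq n}\Pi^{\beta(s\restriction k)}_\delta\big(s\vert\beta(s\restriction k)\big).$$
This is a finite union of sets of cardinality less than $\theta$, and therefore $\Pi^\lambda_\delta$ is narrow.
To verify $(*)_\lambda$, let $p$ be an evasive $\lambda$-chain with a hit $\tau\geq\delta$.
By the last claim, there is $0<k<\omega$ such that $\beta=\beta(p\restriction k)$ is greater than $\tau$.
Then $p\vert\beta$ is evasive and has a hit in $[\delta,\beta)$, so $(*)_\beta$ shows that $\Pi^\beta_\delta$ predicts $p\vert\beta$.
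Since
$$\Pi^\beta_\delta((p\vert\beta)\restriction n) ~ \subseteq ~ \Pi^\lambda_\delta(p\restriction n)$$
holds for all $n\geq k$, we can conclude that $\Pi^\lambda_\delta$ predicts $p$. This completes the recursion.
\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
Assume that $\Diamond_\kappa$ holds and that, for some uncountable regular $\theta<\kappa$, the principle $\Diamond_\kappa(E^\kappa_\mu)$ fails for all regular $\mu\in[\theta,\kappa)$.
Since $\kappa$ is inaccessible and not Mahlo, there is a set $D$ as above.
Use a bijection between $\omega\times 2\times\kappa$ and $\kappa$ to code $\kappa$-chains by subsets of $\kappa$. Then $\Diamond_\kappa$ allows us to choose $\seq{g_\tau}{\tau\in D}$ in such a way that, for every $\kappa$-chain $p$, the set $\Set{\tau\in D}{p\vert\tau=g_\tau}$ is stationary.
Let $\seq{\calA_\lambda}{\lambda\in D}$ be given by Lemma \ref{lemma:Predictors}.

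We construct a $\kappa$-chain $p$ by recursion.
Once the node $s=p\restriction n$ is defined, set $\mathcal{B}_\lambda=\calA_\lambda(s\vert\lambda)$ for $\lambda\in D$ and $\mathcal{B}_\lambda=\emptyset$ for all other $\lambda<\kappa$.
Lemma \ref{lemma:Evading} yields a set $x_n\subseteq\kappa$ and a closed unbounded subset $c_n$ of $\kappa$ with $x_n\cap\lambda\notin\calA_\lambda(s\vert\lambda)$ for all $\lambda\in c_n\cap D$ of cofinality at least $\theta$.
The sets $c_n$ are closed and the values of $\calA_\lambda$ are empty whenever $\cof{\lambda}<\theta$. Hence $p$ is evasive.

Since $\bigcap_{n<\omega}c_n$ is closed unbounded, the hits of $p$ form a stationary subset of $\kappa$.
Let $\lambda$ be the supremum of the first $\theta$ hits of $p$.
Then $\lambda$ is an element of $D$ of cofinality $\theta$, and $p\vert\lambda$ is an evasive $\lambda$-chain whose hits are unbounded in $\lambda$.
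This contradicts Lemma \ref{lemma:Predictors}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Main}]
Goldberg proved in \cite[Section 2]{Goldberg} that $\Diamond_\kappa$ holds at every inaccessible cardinal $\kappa$ above a strongly compact cardinal. Together with Theorem \ref{theorem:Main}, this yields (1).

By \cite[Theorem 1.5]{BNZ}, under $\GCH$, the existence of functions $g_\gamma$ as in (2) is equivalent to $\Diamond_\kappa(S)$ for every inaccessible $\kappa$.
Clearly, $\Diamond_\kappa(S)$ implies $\Diamond_\kappa$.
Conversely, if $\Diamond_\kappa$ holds, then Theorem \ref{theorem:Main} yields an uncountable regular $\mu<\kappa$ with $\Diamond_\kappa(E^\kappa_\mu)$. Since $E^\kappa_\mu\setminus\{\mu\}$ is contained in $S$, this implies $\Diamond_\kappa(S)$.
\end{proof}

The essential use of the assumption that $\kappa$ is not Mahlo is the estimate \eqref{equation:Count}.
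If $\lambda$ is a regular limit point of $D$, then the corresponding set $\calA_\lambda(s)$ may have cardinality $2^\lambda$, and no failure of diamond allows us to evade it.
At a Mahlo cardinal, such points cannot be avoided.


\section{Filter layeredness}\label{section:Layered}

We now prove Theorem \ref{theorem:Layered}.
A filter on $\Poti{\lambda}{\kappa}$ is \emph{normal} if it is proper and ${<}\kappa$-complete, contains the set $\Set{a}{\gamma\in a}$ for every $\gamma<\lambda$, and is closed under diagonal intersections.
A suborder of a partial order $\PPP$ is \emph{regular} if its incompatible conditions are incompatible in $\PPP$ and its maximal antichains are maximal in $\PPP$.

\begin{definition}[Cox--L\"ucke]
Given a filter $\calF$ on $\Poti{\lambda}{\kappa}$, a partial order $\PPP$ of cardinality at most $\lambda$ is \emph{$\calF$-layered} if, for every surjection $\map{s}{\lambda}{\PPP}$, the set of all $a\in\Poti{\lambda}{\kappa}$ such that $s[a]$ is a regular suborder of $\PPP$ is an element of $\calF$.
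\end{definition}

Our filter is modeled on the one in \cite[Section 4]{Luecke}. There, strong unfoldability provides small models that are correct about the $\kappa$-chain condition.
The point of the next lemma is that this particular instance of correctness can already be obtained by $\Pi^1_1$-reflection, regardless of the size of the partial orders involved.

Fix a weakly compact cardinal $\kappa$, a cardinal $\lambda\geq\kappa$ and a regular cardinal $\vartheta>\lambda^{{<}\kappa}$.
We call an elementary submodel $Y$ of $\HH{\vartheta}$ \emph{suitable} if the following statements hold:
\begin{itemize}
\item $\vert Y\vert<\kappa$ and $\kappa,\lambda\in Y$.

\item $\bar{\kappa}=Y\cap\kappa$ is an inaccessible cardinal and ${}^{{<}\bar{\kappa}}Y\subseteq Y$.

\item If $\PPP\in Y$ is a partial order with the $\kappa$-chain condition, then every antichain of $\PPP$ that is a subset of $Y$ has cardinality less than $\bar{\kappa}$.
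\end{itemize}

\begin{lemma}\label{lemma:Suitable}
Every $z\in\HH{\vartheta}$ is an element of a suitable model.
\end{lemma}

\begin{proof}
Pick an elementary submodel $X$ of $\HH{\vartheta}$ of cardinality $\kappa$ that satisfies $\kappa\cup\{z,\kappa,\lambda\}\cup{}^{{<}\kappa}X\subseteq X$, and a bijection $\map{b}{\kappa}{X}$.
Let $C$ be the set of all limit ordinals $\bar{\kappa}<\kappa$ such that
\begin{itemize}
\item $b[\bar{\kappa}]$ is an elementary submodel of $X$ that contains $z$, $\kappa$ and $\lambda$,
\item $b[\bar{\kappa}]\cap\kappa=\bar{\kappa}$, and
\item ${}^{{<}\gamma}b[\gamma]\subseteq b[\bar{\kappa}]$ for all $\gamma<\bar{\kappa}$.
\end{itemize}
Since $\kappa$ is inaccessible, $C$ is closed unbounded in $\kappa$.

Let $R$ be the set of all $\langle\xi,\alpha,\beta\rangle\in\kappa^3$ such that $b(\xi)$ is a partial order with the $\kappa$-chain condition and $b(\alpha)$ and $b(\beta)$ are incompatible conditions in it.
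Then, for every $\xi<\kappa$, every unbounded subset of $\kappa$ contains distinct ordinals $\alpha$ and $\beta$ with $\langle\xi,\alpha,\beta\rangle\notin R$.
This is a $\Pi^1_1$-statement about $\langle{\rm{V}}_\kappa,\in,R\rangle$.
Weakly compact cardinals are $\Pi^1_1$-indescribable (see \cite[Theorem 6.4]{Kanamori}), and hence there is an inaccessible $\bar{\kappa}\in C$ such that the same statement holds for $\bar{\kappa}$ and $R\cap\bar{\kappa}^3$.

Set $Y=b[\bar{\kappa}]$. The regularity of $\bar{\kappa}$ and the definition of $C$ ensure that ${}^{{<}\bar{\kappa}}Y\subseteq Y$.
If $\PPP\in Y$ has the $\kappa$-chain condition and $A\subseteq Y$ is an antichain of $\PPP$, then the reflected statement shows that $b^{{-}1}[A]$ is bounded in $\bar{\kappa}$. Therefore $Y$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Layered}]
The implication from (3) to (2) is trivial.

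Assume that (2) holds. By \cite[Lemma 3.3]{CL}, if $\calF$ is normal and $\PPP$ is $\calF$-layered, then the regular suborders of $\PPP$ of size less than $\kappa$ form a stationary subset of $\Poti{\PPP}{\kappa}$.
By \cite[Theorem 1.8]{CL}, if this conclusion holds for all partial orders of size at most $\kappa$ with the $\kappa$-chain condition, then $\kappa$ is weakly compact. Hence (1) holds.

Now, assume that $\kappa$ is weakly compact.
Let $\calF$ consist of all $A\subseteq\Poti{\lambda}{\kappa}$ for which there is a \emph{witness} $z\in\HH{\vartheta}$ such that $Y\cap\lambda\in A$ holds for every suitable $Y$ with $z\in Y$.
This collection is closed under supersets and, by Lemma \ref{lemma:Suitable}, it does not contain the empty set.
Each $\gamma<\lambda$ is a witness for $\Set{a}{\gamma\in a}$.
If $z_\gamma$ is a witness for $A_\gamma$ for all $\gamma<\lambda$, then $\seq{z_\gamma}{\gamma<\lambda}$ is a witness for the diagonal intersection of these sets.
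Similarly, if $\nu<\kappa$, then $\seq{z_\gamma}{\gamma<\nu}$ is a witness for $\bigcap_{\gamma<\nu}A_\gamma$, because every suitable model containing this sequence includes $\nu$ as a subset.
This shows that $\calF$ is a normal filter.

Next, fix a cardinal $\nu<\kappa$ and $\map{f}{{}^\nu\lambda}{\lambda}$. Then $f\in\HH{\vartheta}$.
If $Y$ is suitable with $\nu,f\in Y$, then $\nu<Y\cap\kappa$. Hence every element of ${}^\nu(Y\cap\lambda)$ belongs to $Y$, and so does its image under $f$. It follows that $\langle\nu,f\rangle$ is a witness for $\Set{a}{f[{}^\nu a]\subseteq a}$.

Finally, let $\PPP$ be a partial order with the $\kappa$-chain condition and let $\map{s}{\lambda}{\PPP}$ be a surjection. We may assume that $\PPP\in\HH{\vartheta}$.
Let $Y$ be suitable with $\PPP,s\in Y$. By elementarity, we have $s[Y\cap\lambda]=\PPP\cap Y$, and conditions that are incompatible in $\PPP\cap Y$ are incompatible in $\PPP$.
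A maximal antichain $A$ of $\PPP\cap Y$ is therefore an antichain of $\PPP$ contained in $Y$. By suitability, it has cardinality less than $Y\cap\kappa$ and hence it is an element of $Y$.
If $A$ were not maximal in $\PPP$, then elementarity would provide a condition in $\PPP\cap Y$ that is incompatible with all elements of $A$, which is impossible.
Thus $s[Y\cap\lambda]$ is a regular suborder of $\PPP$. We conclude that $\PPP$ is $\calF$-layered and that (3) holds.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BNZ}
Omer Ben-Neria and Jing Zhang.
\newblock Approximating diamond principles on products at an inaccessible cardinal.
\newblock arXiv:2209.04784.

\bibitem{Blass}
Andreas Blass.
\newblock Cardinal characteristics and the product of countably many infinite cyclic groups.
\newblock {\em J. Algebra}, 169:512--540, 1994.

\bibitem{Cody}
Brent Cody.
\newblock Characterizations of the weakly compact ideal on $P_\kappa\lambda$.
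\newblock {\em Ann. Pure Appl. Logic}, 171, 2020. arXiv:1807.11896.

\bibitem{CL}
Sean Cox and Philipp L\"ucke.
\newblock Characterizing large cardinals in terms of layered posets.
\newblock {\em Ann. Pure Appl. Logic}, 168:1112--1131, 2017. arXiv:1508.03831.

\bibitem{DH}
Mirna D\v{z}amonja and Joel David Hamkins.
\newblock Diamond (on the regulars) can fail at any strongly unfoldable cardinal.
\newblock {\em Ann. Pure Appl. Logic}, 144:83--95, 2006.

\bibitem{Goldberg}
Gabriel Goldberg.
\newblock Structure theorems above a strongly compact cardinal.
\newblock arXiv:2002.07299.

\bibitem{Golshani}
Mohammad Golshani.
\newblock (Weak) diamond can fail at the least inaccessible cardinal.
\newblock arXiv:1607.00751.

\bibitem{Hauser}
Kai Hauser.
\newblock Indescribable cardinals without diamonds.
\newblock {\em Arch. Math. Logic}, 31:373--383, 1992.

\bibitem{Kanamori}
Akihiro Kanamori.
\newblock {\em The higher infinite}.
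\newblock Springer, second edition, 2003.

\bibitem{Luecke}
Philipp L\"ucke.
\newblock Strong unfoldability, shrewdness and combinatorial consequences.
\newblock arXiv:2107.12722.

\bibitem{Rinot}
Assaf Rinot.
\newblock Jensen's diamond principle and its relatives.
\newblock In {\em Set theory and its applications}, volume 533 of {\em Contemp. Math.}, pages 125--156. Amer. Math. Soc., 2011.

\bibitem{ShCompact}
Saharon Shelah.
\newblock A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals.
\newblock {\em Israel J. Math.}, 21:319--349, 1975.

\bibitem{ShDiamonds}
Saharon Shelah.
\newblock Diamonds.
\newblock {\em Proc. Amer. Math. Soc.}, 138:2151--2161, 2010.

\bibitem{Zeman}
Martin Zeman.
\newblock $\Diamond$ at Mahlo cardinals.
\newblock {\em J. Symbolic Logic}, 65:1813--1822, 2000.

\end{thebibliography}

\end{document}
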